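# The Regret of the Multi-Secretary Problem for Every Bounded Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the multi-secretary problem, a decision maker selects up to $k$ out of $n$ independent values online, and her regret is her expected shortfall from the sum of the $k$ largest. Arlotto and Gurvich proved that the optimal regret is bounded uniformly in $n$ and $k$ when the values have finite support. Later work found its growth rate for several regular families of distributions. We determine the worst regret over all budgets and all horizons up to $n$, within universal additive and multiplicative constants, for *every* distribution on $[0,1]$. The answer is an explicit functional of the quantile function, and it gives a necessary and sufficient condition for uniformly bounded regret. The condition fails whenever the support has positive Lebesgue measure, and it holds for the Cantor distribution. For finite supports with minimal mass $f$, the largest possible regret is asymptotic to $1/(8f)$ as $f\to0$.

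**Keywords:** multi-secretary problem, regret, integral test.

## 1. Introduction

A decision maker interviews $n$ candidates, one at a time, and has $k$ positions to fill. Each interview reveals an ability and ends with a final decision to select or reject. The case $k=1$ goes back to Cayley (1875) and Moser (1956). In the version studied here:

- abilities are independent draws from a known distribution $F$ on $[0,1]$, about which nothing else is assumed;
- the objective is the expected total ability of the selected candidates; and
- the regret is the gap to an offline decision maker who sees all abilities in advance.

Arlotto and Gurvich (2019) proved that the regret is bounded uniformly in $(n,k)$ if $F$ has finite support. Their constant depends on the minimal mass $f$, and an example that they attribute to R. Kleinberg shows that it must grow at least like $1/f$. Vera and Banerjee (2021) gave an explicit bound proportional to the sum of the reciprocal masses. For the uniform distribution, the regret is of order $\log n$ (Lueker 1998, Bray 2024).

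The closest results to ours concern distributions made of finitely many clusters, with power-law behavior inside each cluster. Besbes, Kanoria, and Kumar (2024) found polynomial regret rates for such distributions, up to logarithmic factors. They also proved an $O(\log^2n)$ bound when the density is bounded below on each cluster; see also Jiang, Ma, and Zhang (2025). Zhang (2026) proved that the logarithmic factors are necessary for distributions with a gap. These results give the rates of particular families. They do not give the regret of an arbitrary $F$, nor do they say which $F$ have bounded regret.

We answer both questions. The proof passes through an auxiliary problem in which the decision maker pays a price $p$ for each selection. She may choose any budget, but she must announce it in advance and then use it exactly. We estimate her least expected loss, $\Psi_n(p)$, from both sides by a single integral. We then recover the regret from $\Psi_n$. In the limit this last step is an identity: the supremum of the regret equals the supremum of $\Psi_\infty$ over the support of $F$.

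Several ingredients have precedents. The policy in Proposition 1 uses the principle of conservativeness with respect to gaps of Besbes et al. The martingale correction in Section 4 is the one behind re-solving policies (Jasin and Kumar 2012, Wu et al. 2015), and Section 4.1 uses the mean reversion of Arlotto and Gurvich's Budget-Ratio policy. Like Zhang's Bellman certificates, our lower bound in Section 5 verifies a Bellman inequality; we build it for general $F$ by Gaussian smoothing and convex duality. Charging each decision against an offline cutoff, as in Lemma 6, is in the spirit of Vera and Banerjee's compensated coupling and of Bray's use of it.

**Notation.** We write $y_+=\max\{y,0\}$ and $y_-=(-y)_+$, and we use $\wedge$ and $\vee$ for minimum and maximum. The letters $c$ and $C$ denote positive *universal* constants, which may differ between occurrences. We set $v(x)=x(1-x)$.

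## 2. The multi-secretary problem

Let $X,X_1,X_2,\ldots$ be independent with distribution $F$ and support $S\subseteq[0,1]$. Put $\bar F(y)=\mathbb P(X>y)$ and
$$Q(u)=\min\{y:\bar F(y)\le u\},\qquad 0<u<1.$$
The function $Q$ is nonincreasing, and $Q(u)\le y$ if and only if $\bar F(y)\le u$. Policies may randomize, so we may assume that $X_i=Q(U_i)$ for independent uniform *ranks* $U_i$ that the decision maker observes.

An online policy is an adapted sequence of decisions $\sigma_i\in\{0,1\}$ with $\sum_{i\le n}\sigma_i\le k$. Abilities are nonnegative, so it suffices to consider policies that make exactly $k$ selections. Let $V_{\rm on}(n,k)$ be the largest value of $\mathbb E\sum_{i\le n}X_i\sigma_i$, and let $V_{\rm off}(n,k)$ be the expected sum of the $k$ largest abilities. Define
$$R(n,k)=V_{\rm off}(n,k)-V_{\rm on}(n,k),\qquad \mathcal R_n=\max_{0\le k\le m\le n}R(m,k),\qquad \mathcal R_\infty=\sup_n\mathcal R_n.$$

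Our formula has two parts. Given a *price* $p\in[0,1]$, let $x=\bar F(p)$ and $v=v(x)$. For $0<r<v$, set
$$A(r)=Q(x-r)-p,\qquad B(r)=p-Q(x+r).$$
These functions are nonnegative and nondecreasing, and $A+B\le1$. With $a=A\vee B$, $b=A\wedge B$, and $L=\log(ea/b)$, define
$$J_n(p)=\int_0^v b(r)\,\min\Big\{n,\ \frac{vL(r)}{r^2}\Big\}\,dr,\qquad J_\infty(p)=v\int_0^v\frac{b(r)L(r)}{r^2}\,dr.\tag{1}$$
The integrands are zero where $b(r)=0$, and the integrals are zero if $v=0$.

A large value of $J_n$ is harmless in a range of prices that few candidates occupy. To account for this, for an interval $I=(\alpha,\beta)\subseteq(0,1)$ we set
$$T_n(I)=n\,\mathbb E\big[\big((X-\alpha)\wedge(\beta-X)\big)_+\big],\qquad 
\Theta_n=\sup_I\ \min\Big\{\inf_{p\in I}J_n(p),\ T_n(I)\Big\}.\tag{2}$$

**Theorem 1 (The regret of an arbitrary distribution).** *There are universal constants $c,C>0$ such that the following hold for every distribution $F$ on $[0,1]$.*

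*(i) For all $n\ge1$,*
$$c\,(1+\Theta_n)\le 1+\mathcal R_n\le C\,(1+\Theta_n).$$

*(ii) With $J^*=\sup_{p\in S}J_\infty(p)$, one has $c(1+J^*)\le1+\mathcal R_\infty\le C(1+J^*)$. In particular, the regret is uniformly bounded if and only if $J^*<\infty$.*

*(iii) Let $0<f<1$. If $S$ is finite and every atom, except possibly the largest and the smallest, has mass at least $f$, then*
$$\mathcal R_\infty\le(\max S-\min S)\,\frac{(1+f)^2}{8f}.$$
*The distribution on $\{0,\frac12,1\}$ with masses $(\frac{1-f}2,f,\frac{1-f}2)$ has $\mathcal R_\infty=(1-f^2)/(8f)$.*

Part (ii) replaces the finite-support hypothesis of Arlotto and Gurvich by a necessary and sufficient one. Part (iii) gives their bound its sharp leading constant, with no dependence on the number of atoms. The next corollary, proved in Appendix A, shows what the test says in concrete cases.

**Corollary 1 (Bounded and slowly growing regret).**

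*(a) If $S$ has positive Lebesgue measure, then $\mathcal R_\infty=\infty$.*

*(b) Suppose that, for some $\nu>0$ and $\kappa\ge0$,*
$$\mathbb P(|X-p|<h)\ge\nu h\log^\kappa(e/h)\qquad\text{for all }p\in S,\ 0<h\le1.\tag{3}$$
*Then $\mathcal R_n$ is $O(1)$ if $\kappa>2$, $O(\log\log n)$ if $\kappa=2$, and $O(\log^{2-\kappa}n)$ if $\kappa<2$. For each $\kappa\le2$, this order is attained by a countably supported distribution that satisfies (3).*

The Cantor distribution gives mass at least $ch^{\log2/\log3}$ to every interval of radius $h\le 1$ centered in its support. It satisfies (3) with $\kappa=3$, so it is an atomless distribution with uniformly bounded regret.

**Remark (Known rates).** For the uniform distribution, $a=b=r$, and $\Theta_n$ is of order $\log n$. For two separated uniform distributions, consider the prices in the support whose distance from the gap is between $n^{-1/4}$ and $2n^{-1/4}$. For $r$ well above this distance, $b(r)$ is of order $r$ and $a(r)$ is of order one. The factor $L$ then supplies the second logarithm found by Zhang (2026).

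## 3. The offline problem and prices

The *loss at price $p$* of decision $\sigma$ on a candidate with ability $y$ is
$$\lambda_p(y,\sigma)=(y-p)_+-(y-p)\sigma.$$
It equals $|y-p|$ if an ability above $p$ is rejected or one below $p$ is selected, and it is zero otherwise. If exactly $k$ candidates are selected, then on every sample path and for every $p$,
$$\text{(sum of the $k$ largest abilities)}-\sum_{i\le n}X_i\sigma_i\ \le\ \sum_{i\le n}\lambda_p(X_i,\sigma_i).\tag{4}$$
Equality holds when $p$ is the $k$th largest ability.

The least expected loss of an online policy that makes exactly $k$ selections is
$$G_n(k;p)=n\,\mathbb E(X-p)_++pk-V_{\rm on}(n,k),$$
and we define
$$\Psi_n(p)=\min_{0\le k\le n}G_n(k;p),\qquad \Psi_\infty(p)=\sup_n\Psi_n(p).$$
By (4), $R(n,k)\le G_n(k;p)$. The following lemma is proved in Appendix C. All later lemmas are proved in Appendix B.

**Lemma 1.** *(a) $\Psi_n(p)$ is continuous in $p$ and nondecreasing in $n$. It vanishes if $\mathbb P(X>p)=0$ or $\mathbb P(X<p)=0$.*

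*(b) $G_n(\cdot\,;p)$ is convex, and each $k\in\{0,\ldots,n\}$ minimizes it for some $p\in[0,1]$.*

*(c) There are minimizers $k_n(p)$ with $k_{n+1}(p)-k_n(p)\in\{0,1\}$. If $k$ minimizes $G_n(\cdot\,;p)$ and $\alpha<p<\beta$, then $k_n(\beta)\le k\le k_n(\alpha)$.*

Inside a gap of the support, $\Psi_n$ is of order $\sqrt n$, even when the regret is zero. The next proposition avoids such prices by letting the sample path choose the price in (4).

**Proposition 1 (A two-price bound).** *If $k$ minimizes $G_n(\cdot\,;p)$ for some $p\in I=(\alpha,\beta)\subseteq(0,1)$, then*
$$R(n,k)\le\max\{\Psi_n(\alpha),\Psi_n(\beta)\}+T_n(I).$$

*Proof.* Let $K_t$ be the budget when $t$ candidates remain. Initially, $k_n(\beta)\le K_n\le k_n(\alpha)$. As long as $k_t(\beta)<K_t<k_t(\alpha)$, select exactly the abilities above $(\alpha+\beta)/2$. By Lemma 1(c), the weak inequalities still hold one period later.

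Since $k_0\equiv0$, there is a first moment at which $K_t=k_t(P)$ for some $P\in\{\alpha,\beta\}$. From then on, follow the optimal policy. The conditional expected loss of this second phase at price $P$ is $\Psi_t(P)\le\Psi_n(P)$.

In the first phase, a candidate with ability $y$ causes a loss of at most $((y-\alpha)\wedge(\beta-y))_+$ at either of the two prices. Apply (4) with the random price $P$ and take expectations. ∎

Let $H_n$ be defined as $\Theta_n$ is in (2), with $\Psi_n$ in place of $J_n$. We claim that
$$\mathcal R_n\le\max_{p\in S}\Psi_n(p)\qquad\text{and}\qquad \mathcal R_n\le2H_n.\tag{5}$$
Given $k\le m\le n$, choose $p$ such that $k$ minimizes $G_m(\cdot\,;p)$. Then $R(m,k)\le\Psi_n(p)$. This proves the first bound if $p\in S\cup\{0,1\}$. Otherwise, apply Proposition 1 to the component of $(0,1)\setminus S$ that contains $p$.

For the second bound, we may assume that $p$ lies in a component $I$ of the open set $\{\Psi_n>H_n\}$. Every interval $I'$ whose closure lies in $I$ has $T_n(I')\le H_n$, by the definition of $H_n$. Hence $T_n(I)\le H_n$, and Proposition 1 gives $R(m,k)\le2H_n$.

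For bounds in the other direction, we use the deterministic relaxation. Interpolate the value functions linearly in $k$, and let
$$D_n(x)=n\int_0^xQ(u)\,du-V_{\rm off}(n,nx).$$
This function is continuous on $[0,1]$ and vanishes at both ends. For $p=Q(x)$, we have $\int_0^xQ=\mathbb E(X-p)_++px$, and therefore
$$\Psi_n(Q(x))\le G_n(nx;Q(x))=D_n(x)+R(n,nx)\le D_n(x)+\mathcal R_n.\tag{6}$$

**Lemma 2.** *(a) $\int_0^1D_n(x)\,v(x)^{-1}dx\le1$.*

*(b) For $0<x<1$ and $v=v(x)$,*
$$D_n(x)\le\sqrt{2nv}\int_0^1\exp\Big\{-\frac{n\,(|\bar F(y)-x|\wedge v)^2}{16v}\Big\}\,dy.$$

*(c) If $r_0\le v$ and $Q(x-r)-Q(x+r)\le\gamma r$ for $0<r\le r_0$, then $D_n(x)\le2\gamma+\sqrt{2nv}\,e^{-nr_0^2/(16v)}$.*

## 4. The steering policy

**Theorem 2 (An upper bound for the loss).** *For all $n$ and $p$, $\Psi_n(p)\le C(1+J_n(p))$.*

It is convenient to ignore the budget at first. An *online rule* is any adapted sequence of decisions. A rule whose number of selections is nearly deterministic can be repaired at small cost.

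**Lemma 3.** *If an online rule makes $N$ selections out of $n$, then for every real $z\in[0,n]$,*
$$\Psi_n(p)\le\mathbb E\sum_{i\le n}\lambda_p(X_i,\sigma_i)+(1-p)\,\mathbb E(N-z)_++p\,\mathbb E(N-z)_-.$$

Fix $p$ and use the notation of (1). By Lemma 1(a), we may assume that $v>0$. Selecting a candidate if and only if his rank is at most $\theta$ has expected loss
$$\varphi(\theta)=\int_x^\theta(p-Q(u))\,du.\tag{7}$$
No decision with selection probability $\theta$ has a smaller expected loss. The function $\varphi$ is convex, with slope $B(r)$ at $x+r$ and slope $-A(r)$ at $x-r$.

The cutoff $\theta$ has to fluctuate in order to correct the number of selections. When $A$ and $B$ differ greatly, it pays to center these fluctuations on the cheaper side of $x$.

**Lemma 4.** *For each $t\ge1$ there is $\mu_t\in[-v/4,v/4]$ with the following property. If $|M|\le v/4$ and $\mathbb P(\pm M>r)\le e^{-tr^2/(5v)}$ for all $r\ge0$, then*
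$$\mathbb E\,\varphi(x+\mu_t+M)\le4\int_0^v\min\big\{b(r),\,a(r)e^{-tr^2/(80v)}\big\}\,dr+v\,e^{-tv/320}.$$

Index the candidates by the time to go, $t=n,\ldots,1$, and put $\tau_t=t-1+1/v$. At time $t$, the *steering rule*

1. computes $M_t=-\sum_{j>t}(\sigma_j-\theta_j)/\tau_j$ and its projection $\bar M_t$ onto $[-v/4,v/4]$;
2. selects the candidate if and only if $U_t\le\theta_t$, where $\theta_t=x+\mu_t+\bar M_t$.

We analyze this rule in Section 4.2. When $p$ is an atom, a simpler rule gives a sharp constant.

### 4.1. Steering with a single atom

**Proposition 2.** *If $\mathbb P(X=p)=f>0$, then $\Psi_\infty(p)\le(1+f)^2/(8f)$. For the three-point distribution in Theorem 1(iii), $\Psi_\infty(\frac12)=(1-f^2)/(8f)$.*

*Proof.* Here time runs forward. Let $N_i$ count the selections among the first $i$ candidates, and put $Y_i=N_i-i(\bar F(p)+f/2)$. Select all abilities above $p$ and none below $p$. If $X_{i+1}=p$, select if and only if $Y_i<0$. This rule has zero loss, so Lemma 3 gives
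$$\Psi_i(p)\le(1-p)\,\mathbb E(Y_i)_++p\,\mathbb E(Y_i)_-.\tag{8}$$

Let $\chi_i=1$ if $Y_i\ge0$ and $\chi_i=-1$ otherwise. The increment $Y_{i+1}-Y_i$ is at most one in absolute value. Its conditional mean is $-\chi_if/2$, and its conditional second moment is at most $(1+f^2)/4$. By Taylor's formula, the drift of $|Y_i|^3$ is at most $-\frac32fY_i^2+3|Y_i|+3$, which is bounded above. Thus $\mathbb E|Y_n|^3=O(n)$ and $\mathbb EY_n^2=o(n)$.

Write $\langle\cdot\rangle$ for the average of expectations over $0\le i<n$. Summing the drift of $Y_i$ gives $\langle\mathbf 1(Y_i\ge0)\rangle\to\frac12$. The overshoot $O_i=(\chi_iY_{i+1})_-$ lies in $[0,1]$ and satisfies $|Y_{i+1}|=\chi_iY_{i+1}+2O_i$. Summing this identity gives $\langle O_i\rangle\to f/4$. Finally, summing
$$(Y_{i+1})_+^2\le Y_{i+1}^2\mathbf 1(Y_i\ge0)+O_i$$
gives
$$f\,\langle(Y_i)_+\rangle\le\frac{1+f^2}8+\frac f4+o(1)=\frac{(1+f)^2}{8}+o(1).$$
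The same argument applies to $(Y_i)_-$. Since $\Psi_i(p)$ is nondecreasing in $i$, averaging (8) proves the first claim.

For the three-point distribution, $G_t(\cdot\,;\frac12)$ is convex and symmetric about $t/2$. For even $n$, the best budget is therefore $n/2$. With $t$ candidates to go and an unforced decision, it is optimal to select a one, to reject a zero, and to select $\frac12$ if and only if the budget exceeds $t/2$. This is the rule above.

Once decisions are forced, the optimal policy still agrees with the rule on the ability $\frac12$. It disagrees on exactly $|Y_n|$ zeros or ones, so $\Psi_n(\frac12)=\frac12\mathbb E|Y_n|$ for even $n$. The increments of $Y$ are now $\pm\frac12$, and
$$\mathbb EY_{i+1}^2-\mathbb EY_i^2=\tfrac14-f\,\mathbb E|Y_i|.$$
Hence $\langle|Y_i|\rangle\to1/(4f)$. For odd $i$ we have $|Y_i|\ge\frac12$, so $\mathbb E|Y_i|=\mathbb E|Y_{i+1}|+f/2$. It follows that $2\Psi_\infty(\frac12)+f/4=1/(4f)$. ∎

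### 4.2. Proof of Theorem 2

Since $|\theta_t-x|\le v/2$, the martingale differences $\xi_t=\sigma_t-\theta_t$ have conditional variance at most $2v$.

Freedman (1975) proved that a martingale started at zero, with increments bounded by $d$ and total conditional variance at most $V$, exceeds $r$ with probability at most $\exp\{-r^2/(2V+2dr)\}$. For $M_t$ we may take $d=1/\tau_t$ and $V=2v/\tau_t$, so
$$\mathbb P(\pm M_t>r)\le\exp\Big\{-\frac{\tau_tr^2}{4v+2r}\Big\}.\tag{9}$$
As $\tau_t\ge t$, Lemma 4 applies to $\bar M_t$. For $\gamma>0$, comparison with an integral gives $\sum_{t=1}^n\min\{b,ae^{-\gamma t}\}\le b\min\{n,L/\gamma\}$. The expected loss of the steering rule is therefore at most $320(J_n(p)+1)$.

It remains to control the number $N$ of selections. Let $z=\sum_t(x+\mu_t)$. Since $\sum_tM_t=-\sum_j(j-1)\xi_j/\tau_j$, we have
$$N-z=\sum_{t=1}^n\frac{\xi_t}{v\tau_t}+\sum_{t=1}^n(\bar M_t-M_t).$$
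The first sum has mean zero and variance at most $(2/v)\sum_t\tau_t^{-2}\le2/(1-v)\le3$. For $r\ge v/4$, the bound (9) is at most $e^{-\tau_tr/18}$, so
$$\mathbb E|\bar M_t-M_t|\le\frac{36}{\tau_t}e^{-\tau_tv/72}\le36\,v\,e^{-tv/72}.$$
Thus $\mathbb E|N-z|\le C$, and Lemma 3 completes the proof. ∎

## 5. The unavoidable loss at a fixed price

We now show that the steering rule is optimal up to universal constants, for every distribution and every price.

**Theorem 3 (A lower bound for the loss).** *For all $n$ and $p$, $\Psi_n(p)\ge cJ_n(p)-C$.*

We show that any policy pays, in total, about as much as if its cutoff with $t$ periods to go were perturbed by Gaussian noise of variance $v/(64t)$. The induction that proves this treats a whole range of prices at once.

Assume $v>0$ and let $\delta=v/48$. Since $bL\le a\le1$, the range $r>\delta$ contributes at most $48$ to $J_n(p)$. We may therefore assume that $b(\delta)>0$.

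Let $\hat\varphi$ be the convex function on $\mathbb R$ that vanishes at $x$ and has slope $B(r\wedge\delta)$ at $x+r$ and slope $-A(r\wedge\delta)$ at $x-r$. Then $\hat\varphi\le\varphi$ on $[0,1]$. For $\ell\in\Lambda=(-A(\delta),B(\delta))$, put
$$\hat\varphi^*(\ell)=\max_\theta\{\ell\theta-\hat\varphi(\theta)\},\qquad \varphi_\ell(\theta)=\hat\varphi(\theta)-\ell\theta+\hat\varphi^*(\ell).$$
The function $\varphi_\ell$ is nonnegative and vanishes at some $\theta_\ell\in[x-\delta,x+\delta]$. With $\mathcal Z$ standard normal, define
$$\psi(\ell,s)=\min_{u\in\mathbb R}\mathbb E\,\varphi_\ell(u+s\mathcal Z),\qquad w(\ell,s)=\hat\varphi^*(\ell)-\psi(\ell,s),\qquad \varepsilon(s)=(3\delta+2s)e^{-\delta^2/(2s^2)}.$$

**Lemma 5.** *Let $s>0$.*

*(a) The function $w(\cdot,s)$ is smooth and convex on $\Lambda$, and $\psi(\ell,s)\,\partial_\ell^2w(\ell,s')\le ss'$ for all $s'\ge s$.*

*(b) The function $g(\cdot,s)=(\psi(\cdot,s)-\varepsilon(s))_+$, extended by zero outside $\Lambda$, is $(v/16)$-Lipschitz on $\mathbb R$.*

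*(c) $\psi(0,s)\ge c\int_0^\delta b(r)\,\mathbf 1\big(16r^2\le s^2L(r)\big)\,dr$.*

### 5.1. Proof of Theorem 3

Set
$$s_t=\sqrt{v/(64t)},\qquad W_t(\ell)=\sum_{j=1}^tw(\ell,s_j),\qquad E_t=\sum_{j=1}^t\varepsilon(s_j).$$
Since $\varepsilon(s_t)=(v/16+\frac14\sqrt{v/t})\,e^{-tv/72}$, we have $E_t\le9$ for all $t$.

Write $G_t(k)=G_t(k;p)$, with $G_t(k)=\infty$ for integers $k\notin[0,t]$ and with $0\cdot\infty=0$. Conditioning on the first decision and using (7) gives
$$G_{t+1}(k)\ge\inf_{0\le\theta\le1}\big\{\hat\varphi(\theta)+\theta G_t(k-1)+(1-\theta)G_t(k)\big\}.\tag{10}$$
We prove by induction that
$$G_t(k)\ge\ell k-W_t(\ell)-E_t\qquad\text{for all }k\in\mathbb Z,\ \ell\in\Lambda.\tag{11}$$

This is clear for $t=0$. Assume it for $t$, fix $\ell\in\Lambda$, and let $\Gamma(k)\ge0$ be the difference between the two sides of (11). Put $g=g(\ell,s_{t+1})$. By (10), the claim for $t+1$ follows if
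$$\varphi_\ell(\theta)+\theta\,\Gamma(k-1)+(1-\theta)\Gamma(k)\ge g\qquad\text{for all }k\in\mathbb Z,\ \theta\in[0,1].\tag{12}$$

We may assume that $g>0$. Let $\eta=8g/v$. By Lemma 5(b), every $\ell'\in[\ell-\eta,\ell+\eta]$ belongs to $\Lambda$ and satisfies $\psi(\ell',s_{t+1})\ge g/2$. Lemma 5(a) then gives
$$\eta\,W_t''(\ell')\le\frac{8g}v\cdot\frac2g\cdot s_{t+1}\sum_{j=1}^ts_j\le\frac{16}v\cdot\frac v{32}=\frac12.$$
Using (11) at $\ell\pm\eta$ together with Taylor's formula, we obtain
$$\Gamma(j)\ge\eta\,|j-W_t'(\ell)|-\eta/4\qquad\text{for all }j\in\mathbb Z.$$
Of two consecutive integers, one is at distance at least $\frac12$ from $W_t'(\ell)$. Hence $\max\{\Gamma(k-1),\Gamma(k)\}\ge\eta/4$.

Let $d$ be the distance from $\theta$ to $[x-\delta,x+\delta]$. Since $\ell\pm\eta\in\Lambda$, we have $\varphi_\ell(\theta)\ge\eta d$. Also, $\theta\wedge(1-\theta)\ge v/2-d$. The left side of (12) is therefore at least
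$$\eta d+\frac\eta4\Big(\frac v2-d\Big)\ge\frac{\eta v}8=g,$$
which completes the induction.

At $\ell=0$, (11) gives $\Psi_n(p)\ge\sum_{t\le n}\psi(0,s_t)-9$. For each $r$, the condition $16r^2\le s_t^2L(r)$ holds for at least $\min\{n,vL(r)/(1024r^2)\}-1$ values of $t\le n$. Summing Lemma 5(c) over $t$ proves the theorem. ∎

## 6. The regret of the optimal policy

It remains to reverse the two inequalities in (5). The second can be reversed up to constants, and the first becomes an equality in the limit.

**Theorem 4 (From loss to regret).** *For all $n$, $H_n\le C(1+\mathcal R_n)$.*

**Proposition 3 (An exact formula).** $\mathcal R_\infty=\sup_{p\in S}\Psi_\infty(p)$.

*Proof.* By (5), it suffices to prove "$\ge$" when $\mathcal R_\infty<\infty$. Suppose that $p\in S$ and $\Psi_m(p)>H\ge0$. Then $\Psi_m>H$ on an open interval $I$ containing $p$, and $\mathbb P(X\in I)>0$. Since $Q$ is differentiable almost everywhere, it is differentiable at some $x$ with $Q(x)\in I$. By (6) and Lemma 2(c),
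$$H<\Psi_\infty(Q(x))\le\mathcal R_\infty+4|Q'(x)|<\infty.$$
If $Q'(x)\ne0$, then $\bar F(Q(x))=x$, and at the price $Q(x)$ we have $b(r)\sim|Q'(x)|r$ as $r\to0$. This makes $J_\infty(Q(x))$ infinite, which contradicts Theorem 3. Hence $Q'(x)=0$ and $H<\mathcal R_\infty$. ∎

*Proof of Theorem 1.* By Theorems 2 and 3, the ratio of $1+\Psi_n(p)$ to $1+J_n(p)$ lies between two positive universal constants. The same is then true of the ratio of $1+H_n$ to $1+\Theta_n$. Part (i) follows from (5) and Theorem 4, and part (ii) follows from Proposition 3.

For part (iii), the regret is invariant under shifts of the abilities and scales with them. Unless $S$ is a single point, we may therefore assume that $\min S=0$ and $\max S=1$. The claim follows from Lemma 1(a) and Propositions 2 and 3, because $(1+f)^2/f$ decreases on $(0,1]$. ∎

The proof of Theorem 4 uses one more lemma. It says that a candidate causes regret whenever the offline cutoff can still fall on either side of his ability.

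**Lemma 6.** *There is a universal $C_1\ge1$ with the following property. Let $0<x<1$, $v=v(x)$, $nv\ge C_1$, and $r_1,r_2\in[0,v/C_1]$. If $\mathbb P(X\ge y_1)\ge x-r_1$ and $\mathbb P(X>y_2)\le x+r_2$, then*
$$n\,\mathbb E\min\Big\{(y_1-X)_+\,e^{-nr_1^2/(32v)},\ (X-y_2)_+\,e^{-nr_2^2/(32v)}\Big\}\le C_1\mathcal R_n.$$

### 6.1. Proof of Theorem 4

Let $M=1+\mathcal R_n$, and let $K$ be a sufficiently large universal constant. Suppose that $\Psi_n>(K^2+1)M$ on $I=(\alpha,\beta)$. It suffices to show that $T_n(I)\le CM$, and we may assume that $\mathbb P(X\in I)>0$.

Let $I^*=[\mathbb P(X\ge\beta),\mathbb P(X>\alpha)]$. The function $Q$ maps the interior of $I^*$ into $I$. By (6) and continuity,
$$D_n(x)\ge K^2M\qquad\text{for all }x\in I^*.\tag{13}$$
Lemma 2(a) gives $\int_{I^*}dx/v(x)\le K^{-2}$. Since $|(\log v)'|\le1/v$, we have $v_0\le v(x)\le2v_0$ on $I^*$, where $v_0=\min_{I^*}v$. Lemma 2(b) gives $2nv_0\ge K^4$. Define a mass scale $s$ and a length scale $h$ by
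$$s=\sqrt{v_0/n},\qquad h=KM/\sqrt{nv_0},\qquad\text{so that } nhs=KM.$$
We first bound $T_n$ on two kinds of subintervals $I'=(\alpha',\beta')\subseteq I$. Write $x_1=\mathbb P(X\ge\beta')$ and $x_2=\mathbb P(X>\alpha')$.

*Step 1: if $\mathbb P(X\in I')\le s$, then $T_n(I')\le2C_1M$.* Apply Lemma 6 with $x=x_1$, $(y_1,r_1)=(\beta',0)$, and $(y_2,r_2)=(\alpha',x_2-x_1)$. Its hypotheses hold for large $K$, because $s/v_0=(nv_0)^{-1/2}$. Both exponential factors are at least $e^{-1/32}$.

*Step 2: if $\beta'-\alpha'\le h$, then $T_n(I')\le C_1M$.* For $x\in[x_1,x_2]$, let
$$\omega(x,y)=\exp\Big\{-\frac{n(\bar F(y)-x)^2}{32v(x)}\Big\},$$
$$\mathcal A(x)=\sup_{\beta'\le y\le1}(y-\beta')\,\omega(x,y),\qquad \mathcal B(x)=\sup_{0\le y\le\alpha'}(\alpha'-y)\,\omega(x,y).$$
Both $\mathcal A$ and $\mathcal B$ are continuous. Since $\omega\le1\wedge\mathcal A/(y-\beta')$ for $y>\beta'$, we have $\int_{\beta'}^1\omega^2dy\le2\mathcal A$. Likewise, $\int_0^{\alpha'}\omega^2dy\le2\mathcal B$. Using (13), Lemma 2(b), and $\sqrt{2z}\,e^{-z/16}\le3$, we find that
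$$K^2M\le3+2\sqrt{nv_0}\,\big(h+2\mathcal A(x)+2\mathcal B(x)\big).$$
For $K\ge20$, this forces $\mathcal A(x)\vee\mathcal B(x)\ge2h$. The nonempty closed sets $\{x_1\}\cup\{\mathcal A\ge2h\}$ and $\{x_2\}\cup\{\mathcal B\ge2h\}$ thus cover $[x_1,x_2]$, and so they share a point $x$. Write $v=v(x)$.

If $x=x_1$, take $(y_1,r_1)=(\beta',0)$. Otherwise, choose $y_1\in[\beta',1]$ with $(y_1-\beta')\omega(x,y_1)\ge h$, and take $r_1=x-\bar F(y_1)\ge0$. In the latter case, $\omega(x,y_1)\ge h\ge(nv)^{-1/2}$, so
$$(r_1/v)^2\le16\log(nv)/(nv)\le C_1^{-2}$$
for large $K$. In both cases,
$$(y_1-y)\,e^{-nr_1^2/(32v)}\ge\beta'-y\qquad\text{for all }y\in I'.$$
Choose $(y_2,r_2)$ symmetrically. Lemma 6 then gives the claim.

*Step 3: the whole interval.* By Step 2, we may assume that $\beta-\alpha>h$. Let $I_0=(\alpha+h/2,\beta-h/2)$. For $y\in I_0$ and $K>16C_1$, Step 2 applied to $(y-h/2,y+h/2)$ gives
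$$\mathbb P(|X-y|\le h/4)\le\frac{4C_1M}{nh}=\frac{4C_1s}K\le\frac s4.\tag{14}$$

We claim that $\mathbb P(X\in I_0)\le s$. If not, there is a $u$ for which $\alpha'=Q(u+s)$ and $\beta'=Q(u)$ both lie in $I_0$. These points satisfy
$$\mathbb P(\alpha'<X<\beta')\le s\le\mathbb P(\alpha'\le X\le\beta').$$
By (14), mass at least $s/2$ lies between them at distance more than $h/4$ from each. Thus $T_n((\alpha',\beta'))\ge nhs/8=KM/8>2C_1M$, which contradicts Step 1.

Comparing the integrands in the definition of $T_n$ pointwise, we conclude that
$$T_n(I)\le T_n((\alpha,\alpha+h))+T_n((\beta-h,\beta))+T_n(I_0)+\frac{nh}2\,\mathbb P(X\in I_0)\le\Big(4C_1+\frac K2\Big)M.\qquad∎$$

## 7. Concluding remarks

For bounded abilities, the order of the worst-case regret can be read from the quantile function, and one integral test decides whether it is finite.

Three limitations remain. Theorem 1 describes the maximum over budgets and over horizons up to $n$; for a single pair $(n,k)$, Proposition 1 and (6) give bounds that need not match. The constants in parts (i) and (ii) are far from optimal. Finally, the additive constants absorb rare events whose cost need not be bounded when the support is unbounded, so that case requires a further argument.

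## References

Arlotto, A., and I. Gurvich (2019). Uniformly bounded regret in the multisecretary problem. *Stochastic Systems* 9(3), 231–260. arXiv:1710.07719.

Besbes, O., Y. Kanoria, and A. Kumar (2024). Dynamic resource allocation: Algorithmic design principles and spectrum of achievable performances. *Operations Research*. arXiv:2205.09078.

Bray, R. L. (2024). Logarithmic regret in multisecretary and online linear programs with continuous valuations. *Operations Research*. arXiv:1912.08917.

Cayley, A. (1875). Mathematical questions with their solutions. *Educational Times* 23, 18–19.

Derman, C., G. J. Lieberman, and S. M. Ross (1972). A sequential stochastic assignment problem. *Management Science* 18(7), 349–355.

Freedman, D. A. (1975). On tail probabilities for martingales. *Annals of Probability* 3(1), 100–118.

Jasin, S., and S. Kumar (2012). A re-solving heuristic with bounded revenue loss for network revenue management with customer choice. *Mathematics of Operations Research* 37(2), 313–345.

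Jiang, J., W. Ma, and J. Zhang (2025). Degeneracy is OK: Logarithmic regret for network revenue management with indiscrete distributions. *Operations Research*.

Lueker, G. S. (1998). Average-case analysis of off-line and on-line knapsack problems. *Journal of Algorithms* 29(2), 277–305.

MacWilliams, F. J., and N. J. A. Sloane (1977). *The Theory of Error-Correcting Codes*. North-Holland.

Moser, L. (1956). On a problem of Cayley. *Scripta Mathematica* 22, 289–292.

Vera, A., and S. Banerjee (2021). The Bayesian prophet: A low-regret framework for online decision making. *Management Science* 67(3), 1368–1391.

Wu, H., R. Srikant, X. Liu, and C. Jiang (2015). Algorithms with logarithmic or sublinear regret for constrained contextual bandits. *Advances in Neural Information Processing Systems* 28.

Zhang, J. (2026). Tight lower bounds for the multi-secretary problem via Bellman certificates. arXiv:2607.02150.

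## Appendix A. Bounded and slowly growing regret

*Proof of Corollary 1.* (a) The function $F$ is differentiable almost everywhere. Hence there are $p\in S$ and $\gamma<\infty$ such that $0<\bar F(p)<1$ and $\mathbb P(|X-p|\le h)\le\gamma h$ for all $h>0$. Then $b(r)\ge r/\gamma$, so $J_\infty(p)=\infty$.

(b) In this part, constants may depend on $\nu$ and $\kappa$. For $p\in S$, we have
$$\mathbb P(|X-p|<b(r))\le\mathbb P\big(Q(x+r)<X<Q(x-r)\big)\le2r.$$
By (3), this gives first $b(r)\le2r/\nu$ and then $b(r)=O(r\log^{-\kappa}(1/r))$. Since $b\log(e/b)$ increases on $(0,1]$, we get $bL=O(r\log^{1-\kappa}(1/r))$. The range $r<1/n$ contributes at most one to $J_n(p)$. By (5) and Theorem 2,
$$\mathcal R_n=O\Big(1+\int_1^{\log n}z^{1-\kappa}\,dz\Big),$$
which is the stated upper bound.

For sharpness, let $\epsilon_j=2^{-j}j^{-\kappa}$ and $y_j=\frac12-\epsilon_j$. Put mass $\frac12$ at $1$ and mass $2^{-j-1}$ at $y_j$ for each $j\ge1$. If $\epsilon_i<h\le\epsilon_{i-1}$, then every interval of radius $h$ centered in $S$ has mass at least $2^{-i-1}$, while $h\log^\kappa(e/h)=O(2^{-i})$. Thus (3) holds.

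Take $j=\lfloor\frac14\log_2n\rfloor$. The function $Q$ equals $y_j$ on an interval of length $2^{-j-1}$. At its midpoint, Lemma 2(c) with $\gamma=0$ and $r_0=2^{-j-3}$ gives $D_n=o(1)$. By (6) and Theorem 3, $\mathcal R_n\ge cJ_n(y_j)-C$ for large $n$.

At the price $y_j$, we have $x=\frac12+2^{-j-1}$. For $3\le i<j$ and $2^{-i-1}\le r<2^{-i}$,
$$A(r)\ge\tfrac12,\qquad \epsilon_i/2\le B(r)\le\epsilon_{i-1},\qquad L(r)\ge i/2.$$
Since $i4^i\le n$, this range of $r$ contributes at least $c\,2^{-i}\epsilon_i\,i4^i=c\,i^{1-\kappa}$ to $J_n(y_j)$. Summing over $i$ gives the matching lower bound. ∎

## Appendix B. Proofs of auxiliary lemmas

*Proof of Lemma 2.* Let $Z_q$ be binomial with parameters $n$ and $q$. Counting the selected abilities above each level $y$ gives $V_{\rm off}(n,k)=\int_0^1\mathbb E[k\wedge Z_{\bar F(y)}]\,dy$ for all real $k\in[0,n]$. Also, $\int_0^xQ=\int_0^1(x\wedge\bar F(y))\,dy$. Hence
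$$D_n(x)=\int_0^1d(x,\bar F(y))\,dy,\qquad d(x,q)=\mathbb E(Z_q-nx)_+-(nq-nx)_+\ge0.$$

(a) If $q\in\{0,1\}$, then $d=0$. Otherwise, let
$${\rm kl}(z,q)=z\log\frac zq+(1-z)\log\frac{1-z}{1-q}.$$
Its second derivative in $z$ is $1/v(z)$, and $\log u\le u-1$ gives ${\rm kl}(z,q)\le(z-q)^2/v(q)$. By Taylor's formula with integral remainder,
$$\int_0^1\frac{d(x,q)}{v(x)}\,dx=n\,\mathbb E\,{\rm kl}(Z_q/n,q)\le1.$$
Now integrate over $y$.

(b) For $q\le x$, $d(x,q)=\mathbb E(Z_q-nx)_+$ increases with $q$. For $q\ge x$, $d(x,q)=\mathbb E(Z_q-nx)_-$ decreases with $q$. We may thus assume that $r=|q-x|\le v$, so that $v(q)\le2v$.

The inequality $e^z\le1+z+z^2$ for $|z|\le1$ gives $\mathbb Ee^{\gamma(Z_q-nq)}\le e^{2nv\gamma^2}$ for $|\gamma|\le1$. Taking $\gamma=\pm r/(4v)$ yields $\mathbb P(\pm(Z_q-nq)\ge nr)\le e^{-nr^2/(8v)}$. By the Cauchy–Schwarz inequality, $d(x,q)\le\sqrt{2nv}\,e^{-nr^2/(16v)}$.

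(c) For $r\le r_0$, the set $\{y:|\bar F(y)-x|<r\}$ lies in $[Q(x+r),Q(x-r)]$, so it has length at most $\gamma r$. The integral in (b) is therefore at most
$$e^{-nr_0^2/(16v)}+\gamma\int_0^\infty e^{-nr^2/(16v)}dr=e^{-nr_0^2/(16v)}+2\gamma\sqrt{\pi v/n}.$$
The claim follows because $v\le\frac14$. ∎

*Proof of Lemma 3.* The right side is linear in $z$ between consecutive integers, so we may take $z=k$ to be an integer. Follow the rule until it has made $k$ selections or $n-k$ rejections, after which all decisions are forced. This cancels $(N-k)_+$ selections, each at an extra loss of at most $1-p$. It adds $(N-k)_-$ selections, each at an extra loss of at most $p$. ∎

*Proof of Lemma 4.* For $|\mu|\le v/4$,
$$\mathbb E\,\varphi(x+\mu+M)=\int_0^{v/2}\big[B(r)\,\mathbb P(\mu+M>r)+A(r)\,\mathbb P(\mu+M<-r)\big]\,dr.\tag{15}$$
Let $\gamma=t/(20v)$, and let $\rho$ be the supremum of the set
$$\{r\in(0,v/2]:b(r)<a(r)e^{-\gamma r^2}\}.$$
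If the set is empty, put $\rho=z=\mu_t=0$. Otherwise, take a nondecreasing sequence $r_i\to\rho$ in the set. After passing to a subsequence, we may assume by symmetry that $A(r_i)\ge B(r_i)$ for all $i$. Put $\mu_t=\rho/2$ and $z=\lim_iA(r_i)e^{-\gamma\rho^2}$.

For $r<\rho$, we have $B(r)\le z$ and $A(r)\,\mathbb P(M<-\rho/2)\le A(r)e^{-\gamma\rho^2}\le z$. This range contributes at most $2\rho z$ to (15).

For $\rho<r\le v/2$, both probabilities in (15) are at most $e^{-\gamma r^2}$. By the definition of $\rho$, the integrand is then at most $2\min\{b(r),a(r)e^{-\gamma r^2}\}$.

It remains to bound $2\rho z$. If $\rho>v/4$, it is at most $ve^{-\gamma v^2/16}=ve^{-tv/320}$. If $0<\rho\le v/4$, take $r\in(\rho,2\rho)$. Then $a(r)e^{-\gamma r^2/4}\ge z$. Also, $b(r)\ge a(r')e^{-\gamma r'^2}$ for every $r'\in(\rho,r)$, and letting $r'\downarrow\rho$ gives $b(r)\ge z$. Hence
$$2\rho z\le2\int_\rho^{2\rho}\min\{b(r),a(r)e^{-\gamma r^2/4}\}\,dr.\qquad∎$$

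*Proof of Lemma 5.* Let $\Phi(u,s)=\mathbb E\,\hat\varphi(u+s\mathcal Z)$. For $s>0$, this function is smooth, $\Phi_{uu}>0$, and $\Phi_s=s\Phi_{uu}$. The map $\Phi_u(\cdot,s)$ is an increasing bijection from $\mathbb R$ onto $\Lambda$. Its inverse $u(\ell,s)$ is the minimizer in the definition of $\psi$.

(a) We have $w(\ell,s)=\max_u\{\ell u-\Phi(u,s)\}$. Evaluating derivatives of $\Phi$ at $u(\ell,s)$ gives
$$\partial_\ell w=u(\ell,s),\qquad \partial_\ell^2w=1/\Phi_{uu},\qquad \partial_s\psi=s\,\Phi_{uu}.$$
The function $\psi(\ell,\cdot)$ is convex, because it is a partial minimum of a jointly convex function. It vanishes at zero, so $\partial_s\psi(\ell,s')\ge\psi(\ell,s)/s$ for $s'\ge s$. The claim follows.

(b) On $\Lambda$, the function $\psi(\cdot,s)$ is locally Lipschitz, with derivative $\theta_\ell-u(\ell,s)$ almost everywhere. On the compact subinterval of $\Lambda$ where $|u(\ell,s)-x|\le2\delta$, this derivative is at most $3\delta=v/16$ in absolute value. It suffices to show that $\psi\le\varepsilon(s)$ elsewhere.

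Suppose that $u(\ell,s)>x+2\delta$; the other case is symmetric. The slopes of $\hat\varphi$ differ by at most one, so
$$\ell>\Phi_u(x+2\delta,s)\ge B(\delta)-\mathbb P(s\mathcal Z\le-\delta).$$
Thus $\zeta=B(\delta)-\ell\le e^{-\delta^2/(2s^2)}$. The slopes of $\varphi_\ell$ lie in $[-1,\zeta]$, and $\varphi_\ell(x+\delta)\le2\delta\zeta$. Therefore
$$\psi(\ell,s)\le\mathbb E\,\varphi_\ell(x+2\delta+s\mathcal Z)\le\zeta(3\delta+s)+\mathbb E(s\mathcal Z-\delta)_+\le\varepsilon(s).$$

(c) Let $\mathcal E$ be the set of $r\in(0,\delta]$ with $b(r)>0$ and $16r^2\le s^2L(r)$. Fix $r\in\mathcal E$, and assume by symmetry that $A(r)\ge B(r)$. Then
$$\hat\varphi(x+z)\ge b(r)(z-r)_++a(r)(z+r)_-.$$
If $u\ge x+2r$, Jensen's inequality gives $\Phi(u,s)\ge rb(r)$. Otherwise,
$$\Phi(u,s)\ge ra(r)\,\mathbb P(s\mathcal Z\le-4r)\ge ra(r)\,\mathbb P\big(\mathcal Z\ge\sqrt{L(r)}\big)\ge c\,ra(r)e^{-L(r)}=\frac ce\,rb(r).$$
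Hence $\psi(0,s)\ge c\sup_{r\in\mathcal E}rb(r)$. Since $b$ is nondecreasing, this supremum is at least $\int_{\mathcal E}b(r)\,dr$. ∎

*Proof of Lemma 6.* We first record a lower bound for binomial tails. If $Z$ is binomial with parameters $N$ and $q$ and variance $\varsigma^2>0$, then
$$\mathbb P(\pm(Z-Nq)\ge z)\ge c\,e^{-2z^2/\varsigma^2}\qquad\text{whenever }z\ge0\text{ and }z+2\varsigma\le\varsigma^2/2.\tag{16}$$
Indeed, the lower bound on binomial coefficients in MacWilliams and Sloane (1977, Chapter 10, Lemma 7) gives
$$\mathbb P(Z=j)\ge\{8j(1-j/N)\}^{-1/2}e^{-N\,{\rm kl}(j/N,q)}\qquad\text{for }0<j<N.$$
When $|j-Nq|\le\varsigma^2/2$, this is at least $(12\varsigma^2)^{-1/2}e^{-(j-Nq)^2/\varsigma^2}$. At least $\varsigma$ integers $j$ satisfy $\pm(j-Nq)\in[z,z+2\varsigma]$, and summing over them proves (16).

Now consider the optimal policy for the horizon $m=\lfloor n/512\rfloor$ and the budget $k=\lceil mx\rceil$. Let $Y$ be the $k$th largest of the $m$ abilities. By the equality case of (4),
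$$R(m,k)=\sum_{i\le m}\mathbb E\,\lambda_Y(X_i,\sigma_i).$$
Put $q_1=x-r_1$ and $q_2=x+r_2$. If at least $k$ ranks are below $q_1$, then $Y\ge y_1$. If fewer than $k$ ranks are below $q_2$, then $Y\le y_2$.

Fix $i\le m/2$. Let $\mathcal G_i$ be the event that, for both $j=1,2$, the number of ranks below $q_j$ among the first $i-1$ is within $2\sqrt{mv}$ of its mean. Each of these counts has variance at most $mv$, so $\mathbb P(\mathcal G_i)\ge\frac12$ by Chebyshev's inequality.

Let $z_j=mr_j+2\sqrt{mv}+2$. On $\mathcal G_i$, whatever the value of $U_i$:

- $Y\ge y_1$ if the number of later ranks below $q_1$ exceeds its mean by at least $z_1$;
- $Y\le y_2$ if the number of later ranks below $q_2$ falls short of its mean by at least $z_2$.

These two counts are binomial and independent of $U_1,\ldots,U_i$, and their variances lie in $[mv/4,2mv]$. For large $C_1$, (16) applies to both. Given $U_1,\ldots,U_i$, the $j$th event therefore has probability at least
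$$c\,e^{-16mr_j^2/v}\ge c\,e^{-nr_j^2/(32v)}.$$
Selecting candidate $i$ loses at least $(y_1-X_i)_+$ on the first event. Rejecting him loses at least $(X_i-y_2)_+$ on the second. Since $\mathcal G_i$ is independent of $X_i$, the term $\mathbb E\,\lambda_Y(X_i,\sigma_i)$ is at least a universal multiple of the expectation in the lemma. Sum over $i\le m/2$ and use $R(m,k)\le\mathcal R_n$. ∎

## Appendix C. The dynamic programming formulation

*Proof of Lemma 1.* (a) The function $\Psi_n$ is a finite minimum of continuous functions. Losses are nonnegative, and the last $n$ of $n+1$ decisions have conditional expected loss at least $\Psi_n(p)$. Hence $\Psi_{n+1}\ge\Psi_n$. In the two stated cases, the budget $0$ or $n$ has zero loss.

(b) and (c). Let $h_n(j)=V_{\rm on}(n,j)-V_{\rm on}(n,j-1)$ for $1\le j\le n$, and set $h_n(0)=1$ and $h_n(n+1)=0$. With $V_{\rm on}(n,n+1)=V_{\rm on}(n,n)$, the Bellman equation reads
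$$V_{\rm on}(n+1,j)=V_{\rm on}(n,j)+\mathbb E(X-h_n(j))_+,\qquad 0\le j\le n+1.$$
If $h_n$ is nonincreasing, taking differences gives the recursion of Derman, Lieberman, and Ross (1972):
$$h_{n+1}(j)=\mathbb E\big[(X\vee h_n(j))\wedge h_n(j-1)\big],\qquad 1\le j\le n+1.$$
By induction, each $h_n$ is nonincreasing, and $h_n(j)\le h_{n+1}(j)\le h_n(j-1)$.

Since $G_n(j;p)-G_n(j-1;p)=p-h_n(j)$, the function $G_n(\cdot\,;p)$ is convex, and $k$ minimizes it exactly when $h_n(k+1)\le p\le h_n(k)$. This proves (b). For (c), take $k_n(p)=\#\{1\le j\le n:h_n(j)>p\}$. The interlacing of $h_n$ and $h_{n+1}$ gives the first claim, and the description of the minimizers gives the second. ∎
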